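\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{center}
\textbf{\Large Cursed Rationalizability and Hidden Complements}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Cohen and Li show that in finite supermodular Bayesian games, the largest and smallest cursed-rationalizable strategies are cursed equilibria. We replace supermodularity by a condition, hidden complements, that is necessary and sufficient for this conclusion to hold on every type space. The characterization covers compact partially ordered action sets and every degree of cursedness, with no richness or genericity assumption. For uncursed players it is a converse to the Milgrom--Roberts theorem. In finite games the condition is a supermodularity inequality in which meet and join are replaced by lotteries, any failure appears with quadratically many types, and the uncursed case is decidable in polynomial time. If only common-prior type spaces are admitted, the same question is EXPTIME-hard. Cursedness can create hidden complements but cannot destroy them, and we find the exact threshold in betting games.
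\end{abstract}

\section{Introduction}\label{sec:intro}

An equilibrium prediction assumes that players forecast each other correctly. Sometimes the assumption can be dropped at little cost. Consider firms deciding whether to invest, where each investment raises the return to the others. Start with every firm investing, and repeatedly strike out those that would lose money. The firms that remain are the only ones for which investing can be rationalized, and it is an equilibrium for exactly those firms to invest.

\citet{mr1990} proved this for supermodular games in general. \citet{cl2026} extend it to cursed players, who neglect the correlation between opponents' actions and the state \citep{er2005}. They introduce $\chi$-cursed rationalizability, where $\chi\in[0,1]$ measures the neglect and $\chi=0$ gives interim correlated rationalizability (ICR). Their main theorems (Theorems 4.4 and 4.5) concern finite games with lattice action sets, whose payoffs are supermodular and have increasing differences in every state. In such a game each type has a largest and a smallest rationalizable action, and these actions form equilibria. When this conclusion holds, we say that the game is \emph{tight}.

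Their hypothesis excludes some of the games in which cursedness matters most, as in this example. Two players can each pay a fee of $1$ to enter a bet. If both enter, player 1 wins $3$ from player 2 in one state and loses $3$ in the other:
\[
\begin{array}{c|cc}
\text{player 1's payoff from entry} & \theta=\text{heads} & \theta=\text{tails}\\ \hline
\text{player 2 out} & -1 & -1\\
\text{player 2 in} & \phantom{-}2 & -4
\end{array}
\]
The entry decisions are complements in one state and substitutes in the other, so no ordering of the actions makes the game supermodular. For classical players, tightness fails too. Suppose that the coin is fair and nobody has information. Then nobody enters in equilibrium, but entry is rationalized by the conjecture that the opponent enters only when he will lose \citep[compare][Example~2]{dfm2007}. Yet for $\chi\geq\frac34$ the game is tight whatever the players know or believe, and $\frac34$ is the exact threshold.

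This paper determines which payoffs make a game tight on every type space. Call two actions \emph{rivals} if some type can rationalize both. The rivals can be found from the payoffs alone, by iteratively deleting pairs of actions. A game has \emph{hidden complements} if one can select some of the comparisons in the order on actions so that rivals have a common upper bound and responses are monotone, both with respect to the selected comparisons. The selection need not form a lattice, or even be reflexive. Theorem~\ref{thm:main} states that hidden complements are necessary and sufficient for tightness on every type space. It holds for every $\chi$, and it allows infinitely many actions, states, and types.

The usual proof of sufficiency iterates responses downward from the top action. That route is closed here, since the selected comparisons may have no top. We instead bound the rationalizable actions two at a time. For necessity, we read the comparisons off the rationalizable sets themselves.

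In finite games the condition takes a familiar form (Theorem~\ref{thm:finite}). Supermodularity and increasing differences say that, for opponent profiles $x\leq y$,
\begin{equation}\label{eq:smod}
u_i(a,x,\theta)+u_i(b,y,\theta)\;\leq\;u_i(a\wedge b,x,\theta)+u_i(a\vee b,y,\theta).
\end{equation}
Hidden complements require an inequality of this form only along the selected comparisons, and allow lotteries in place of $a\wedge b$ and $a\vee b$. If tightness ever fails, it fails with at most $2|A_i|^2$ types for each player $i$. At $\chi=0$, one can decide in polynomial time whether it ever fails.

The type spaces in these results need not have a common prior. Cohen and Li note that their theorems hold in this generality, and our sufficient condition applies in particular to their common-prior games. One might hope for an equally simple necessary condition when only common priors are admitted. We show that none exists, in a precise sense: the question becomes EXPTIME-hard, and the smallest counterexample can need exponentially many types (Theorem~\ref{thm:hard}).

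\subsection{Related literature.}
The closest result is that of \citet{cl2026}. For classical players, \citet{vz2010} constructs extremal equilibria of supermodular games on general type spaces, and \citet{bgrw2025} identify them with the extremal ICR strategies in large games. The hypothesis of supermodularity has been weakened to ordinal conditions by \citet{ms1994}, to interval dominance by \citet{sobel2019}, and to orders that are not lattices by \citet{ckk2019}. For games, these conditions are sufficient; the converses in this literature concern monotone choice as the feasible set varies. We hold the feasible sets fixed and derive monotonicity from tightness. \citet{echenique2004} characterizes the complete-information games that have complementarities under some order. His question concerns responses to pure strategies, whereas ours concerns all beliefs and all type spaces.

A second literature fixes a game and studies ICR across type spaces. \citet{ctx2022} compute collections of action sets that bound the ICR sets, and \citet{gv2026a} show that the ICR hierarchies are generated by a finite automaton. \citet{gv2026b} treat common priors. These constructions track sets of actions. For tightness, we show that pairs are enough.

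Third, we borrow several tools. Using actions as types goes back to \citet{bd1987}. Lemma~\ref{lem:basic} adapts known properties of ICR \citep{dfm2007,wy2017}. The passage from responses to payoff inequalities by linear duality follows \citet{pearce1984} and \citet{mu2004}. Randomized meets and joins also appear, as fractional polymorphisms, in discrete optimization \citep{tz2016}.

\section{Definitions}\label{sec:def}

A \textbf{payoff structure} $\Gamma$ consists of players $i\in\{1,\dots,N\}$ with $N\geq2$; compact metric action sets $A_i$, each with a closed partial order $\leq$; a compact metric state space $\Theta$; and continuous payoffs $u_i(a_i,a_{-i},\theta)$. It is \textbf{finite} if $\Theta$ and the $A_i$ are finite. An element of a set is \emph{largest} if it is weakly above every element, and \emph{maximal} if no element is strictly above it. Every nonempty compact subset of $A_i$ has a maximal element, by Zorn's lemma.

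A \textbf{type space} $T$ consists of nonempty measurable spaces $T_i$ and beliefs $p_i(\cdot\mid t_i)\in\Delta(\Theta\times T_{-i})$ that are measurable in $t_i$. A finite type space has a \textbf{common prior} if the beliefs are the conditionals of one distribution that gives every type positive probability.

Fix $\chi\in[0,1]$. The solution concepts below are those of \citet{er2005} and \citet{cl2026}, and we usually omit the prefix ``$\chi$-cursed''. A \textbf{conjecture} for player $i$ is a distribution $\nu\in\Delta(\Theta\times A_{-i})$. Let $\nu^{\mathrm c}$ be the product of its marginals on $\Theta$ and $A_{-i}$. The \textbf{responses} to $\nu$ are the elements of
\[
B_i(\nu):=\arg\max_{a\in A_i}\ \mathbb E_{(1-\chi)\nu+\chi\nu^{\mathrm c}}\big[u_i(a,a_{-i},\theta)\big].
\]
The map $\nu\mapsto\nu^{\mathrm c}$ is weakly continuous, so $B_i$ has nonempty values and a closed graph. An \textbf{equilibrium} is a profile of measurable strategies $\sigma_i:T_i\to\Delta(A_i)$ such that each $\sigma_i(t_i)$ is concentrated on the responses to the conjecture induced by $p_i(\cdot\mid t_i)$ and $\sigma_{-i}$.

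Let $\mathcal K_i$ be the space of nonempty compact subsets of $A_i$, with the Hausdorff metric. A \textbf{family} $X$ is a profile of measurable maps $t_i\mapsto X^{t_i}\in\mathcal K_i$. It \textbf{licenses} a conjecture $\nu$ for $t_i$ if there is a random triple $(\theta,t_{-i},x)$ such that $(\theta,t_{-i})$ has law $p_i(\cdot\mid t_i)$, the pair $(\theta,x)$ has law $\nu$, and $x_j\in X^{t_j}$ almost surely for all $j\neq i$.

\begin{definition}[$\chi$-cursed rationalizability]
Let $C^{t_i}(0):=A_i$, and let $C^{t_i}(k+1)$ be the set of responses to conjectures that $C(k)$ licenses for $t_i$. The \textbf{rationalizable set} of $t_i$ is $C^{t_i}(\infty):=\bigcap_kC^{t_i}(k)$.
\end{definition}

\begin{definition}[Tightness]
$\Gamma$ is \textbf{tight from above} on $T$ if every $C^{t_i}(\infty)$ has a largest element $\bar x^{t_i}$, and the profile $t_i\mapsto\bar x^{t_i}$ is an equilibrium. It is \textbf{tight from below} if the same holds for smallest elements, and \textbf{tight} if both hold.
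\end{definition}

Since the order is closed, $Y\mapsto\max Y$ is continuous on the sets $Y\in\mathcal K_i$ that have a largest element. So the profile $\bar x$ is measurable whenever it exists. We state most results from above. Reversing every order gives the versions from below.

\section{Foundations}\label{sec:found}

We use two standard selection theorems, both trivial when all spaces are finite \citep[12.13, 18.1, 21.10, 25.14]{kechris1995}.
\begin{enumerate}
\item[(S1)] A correspondence between compact metric spaces with nonempty values and a closed graph is Borel as a map into the compact subsets, and it has a Borel selection.
\item[(S2)] An analytic subset of a product of two standard Borel spaces is universally measurable, and it has a universally measurable selection on its projection to the first factor.
\end{enumerate}

\begin{lemma}[Basic properties]\label{lem:basic}
On every type space:
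\begin{enumerate}
\item[(i)] each $C(k)$ is a family, the sequence is decreasing, and $C(\infty)$ is a family;
\item[(ii)] $C^{t_i}(\infty)$ is the set of responses to conjectures that $C(\infty)$ licenses for $t_i$;
\item[(iii)] every equilibrium is concentrated on $C(\infty)$, and $C(\infty)$ contains every family $X$ in which each $a\in X^{t_i}$ is a response to a conjecture that $X$ licenses for $t_i$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:basic} gives the proof.

We need to compare two conjectures that agree about the state. Let $S=(S_j)_j$ be a profile of analytic relations $S_j\subseteq A_j\times A_j$. An \textbf{$S$-coupling} for player $i$ is a distribution $\lambda$ of triples $(\theta,x,y)\in\Theta\times A_{-i}\times A_{-i}$ with $(x_j,y_j)\in S_j$ almost surely for all $j\neq i$. Write $\lambda^1$ for the law of $(\theta,x)$ and $\lambda^2$ for the law of $(\theta,y)$. Write $\lambda^{\mathrm c}$ for the product of the laws of $\theta$ and $(x,y)$. This is again an $S$-coupling, and its two conjectures are $(\lambda^1)^{\mathrm c}$ and $(\lambda^2)^{\mathrm c}$.

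\begin{definition}[Rivals]
Let $J_i(0):=A_i\times A_i$. Let $J_i(k+1)$ be the set of pairs $(a,a')$ such that $a\in B_i(\lambda^1)$ and $a'\in B_i(\lambda^2)$ for some $J(k)$-coupling $\lambda$. Actions $a$ and $a'$ are \textbf{rivals} if $(a,a')\in J_i:=\bigcap_kJ_i(k)$.
\end{definition}

The definition mentions no type space, and it allows $a=a'$.

\begin{lemma}[The rival type space]\label{lem:rivals}
On any type space, any two rationalizable actions of a type are rivals. Conversely, there is a type space $T^\circ$ with $T_i^\circ=J_i$ in which $a$ and $a'$ are both rationalizable for type $(a,a')$.
\end{lemma}
\begin{proof}
Suppose that $C^{t_j}(\infty)\times C^{t_j}(\infty)\subseteq J_j(k)$ for all types, as holds at $k=0$. Let $a,a'\in C^{t_i}(\infty)$. By Lemma~\ref{lem:basic}(ii), they are justified by triples $(\theta,t_{-i},x)$ and $(\theta,t_{-i},x')$ licensed by $C(\infty)$. Draw $x$ and $x'$ independently conditional on $(\theta,t_{-i})$. The law of $(\theta,x,x')$ is a $J(k)$-coupling, so $(a,a')\in J_i(k+1)$. This proves the first claim, and shows that $J_i$ is nonempty.

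Let $\Lambda_k(a,a')$ be the set of $J(k)$-couplings with $a\in B_i(\lambda^1)$ and $a'\in B_i(\lambda^2)$. By induction, the sets $J_i(k)$ and the graphs of the $\Lambda_k$ are compact and decreasing. So $\bigcap_k\Lambda_k$ has a closed graph and nonempty values on $J_i$, and its elements are $J$-couplings. A $J$-coupling is a distribution on $\Theta\times\prod_{j\neq i}J_j$. Hence a Borel selection, given by (S1), defines beliefs on $T^\circ$. Now apply Lemma~\ref{lem:basic}(iii) to the family $X^{(a,a')}=\{a,a'\}$.
\end{proof}

\section{Hidden complements}\label{sec:main}

For a profile of relations $S$, define
\[
\Phi_i(S):=\big\{(a,b): a\in B_i(\lambda^1)\text{ and $b$ is maximal in }B_i(\lambda^2),\text{ for some $S$-coupling }\lambda\big\}.
\]
The operator $\Phi$ is increasing in $S$.

\begin{definition}[Hidden complements]\label{def:hidden}
$\Gamma$ has \textbf{hidden complements from above} at degree $\chi$ if there are analytic relations $\preceq_i$ on $A_i$, with $a\preceq_ib$ only if $a\leq b$, such that for every $i$:
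\begin{enumerate}
\item[(H1)] for any rivals $a,a'$, there is $c\in A_i$ with $a\preceq_ic$ and $a'\preceq_ic$;
\item[(H2)] if $(a,b)\in\Phi_i(\preceq)$, then $a\preceq_ib$.
\end{enumerate}
We call $\preceq$ a \textbf{witness}, and we drop its subscript when no confusion can result.
\end{definition}

Condition (H2) says that when the opponents move up along $\preceq$, so does player $i$, provided she breaks ties upward. Call $u_i$ \textbf{supermodular} if the action sets are lattices and \eqref{eq:smod} holds for all $a,b,\theta$ and $x\leq y$. This is the payoff hypothesis of \citet[Definition~4.1]{cl2026}.

\begin{lemma}[Supermodular payoffs]\label{lem:smod}
If $u_i$ is supermodular, then player $i$ satisfies (H1) and (H2) with $\preceq$ equal to $\leq$.
\end{lemma}
\begin{proof}
The join gives (H1). Let $\lambda$ be a $\leq$-coupling, let $a\in B_i(\lambda^1)$, and let $b$ be maximal in $B_i(\lambda^2)$. Integrate \eqref{eq:smod} against $(1-\chi)\lambda+\chi\lambda^{\mathrm c}$. Since $a$ does at least as well as $a\wedge b$ against $\lambda^1$, we get $a\vee b\in B_i(\lambda^2)$. Maximality gives $a\vee b=b$.
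\end{proof}

A witness can be much smaller than $\leq$. Suppose that each player has a top action $\top_i$, and that these actions form a Nash equilibrium in every state. Then the pairs $(a,\top_i)$ form a witness, whatever the other payoffs may be.

To prove necessity we must construct a witness. If every rationalizable set on $T$ has a largest element, define the \textbf{revealed relation}
\[
\rho_i(T):=\big\{(a,\bar x^{t_i}):t_i\in T_i,\ a\in C^{t_i}(\infty)\big\}.
\]
It is contained in $\leq$. When the $T_i$ are standard Borel it is analytic, being a Borel image of a Borel set. To \textbf{add a type} to $T$ is to give one player a new type with a belief on $\Theta\times T_{-i}$. The old types assign it probability zero, so their rationalizable sets do not change.

\begin{lemma}[Test types]\label{lem:test}
Let $\Gamma$ be tight from above on a standard Borel type space $T$, and let $\lambda$ be a $\rho(T)$-coupling for player $i$. There is a belief $\pi\in\Delta(\Theta\times T_{-i})$ with the following property. If a type $t$ with belief $\pi$ belongs to $T$, or can be added to $T$ without losing tightness from above, then $B_i(\lambda^1)\subseteq C^t(\infty)$ and $\bar x^t$ is the largest element of $B_i(\lambda^2)$.
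\end{lemma}
\begin{proof}
By (S2), choose for each $(x_j,y_j)\in\rho_j(T)$ a type $\tau_j(x_j,y_j)$ whose rationalizable set contains $x_j$ and has largest element $y_j$. Draw $(\theta,x,y)$ from $\lambda$, and let $\pi$ be the law of $(\theta,(\tau_j(x_j,y_j))_{j\neq i})$. Then $C(\infty)$ licenses both $\lambda^1$ and $\lambda^2$ for $t$, so $B_i(\lambda^1)\cup B_i(\lambda^2)\subseteq C^t(\infty)$. The conjecture that the profile $\bar x$ induces for $t$ is $\lambda^2$. Tightness therefore gives $\bar x^t\in B_i(\lambda^2)$.
\end{proof}

\begin{theorem}[Characterization]\label{thm:main}
For every payoff structure $\Gamma$ and every $\chi\in[0,1]$, $\Gamma$ is tight from above on every type space if and only if it has hidden complements from above.
\end{theorem}
\begin{proof}
\emph{Necessity.} Let $T_i$ be the disjoint union of $J_i$ and $[0,1]$. Types in $J_i$ keep their beliefs from $T^\circ$. Assign beliefs to the types in $[0,1]$ by a Borel map onto the compact metric space $\Delta(\Theta\times T_{-i})$. We claim that $\rho(T)$ is a witness. For rivals $a,a'$, the largest rationalizable action of type $(a,a')$ gives (H1). Every belief is held by some type in $T$, so Lemma~\ref{lem:test} gives (H2).

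\emph{Sufficiency.} Fix a witness $\preceq$ and a type space. We proceed in three steps.

\emph{Step 1: bounding pairs.} We show by induction on $k$ that, for every type $t_i$,
\begin{equation}\label{eq:pairs}
\text{for all }a,a'\in C^{t_i}(\infty)\text{ there is }c\in C^{t_i}(k)\text{ with }a\preceq c\text{ and }a'\preceq c.
\end{equation}
For $k=0$, this is Lemma~\ref{lem:rivals} together with (H1). Suppose it holds at $k$. Consider any random $(\theta,t_{-i},x,x')$ in which $(\theta,t_{-i})$ has law $p_i(\cdot\mid t_i)$ and $x_j,x_j'\in C^{t_j}(\infty)$ almost surely. Apply (S2) to the analytic set of tuples $(Y,z,z',c)\in\mathcal K_j\times A_j^3$ with $c\in Y$, $z\preceq c$, and $z'\preceq c$, selecting $c$ as a function of $(Y,z,z')$. Evaluating the selection at $(C^{t_j}(k),x_j,x_j')$ gives a random profile $y$ with
\begin{equation}\label{eq:raise}
y_j\in C^{t_j}(k),\qquad x_j\preceq y_j,\qquad x_j'\preceq y_j\qquad\text{almost surely, for all }j\neq i.
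\end{equation}
Let $b$ be a maximal response to the law of $(\theta,y)$. Then $b\in C^{t_i}(k+1)$. The laws of $(\theta,x,y)$ and $(\theta,x',y)$ are $\preceq$-couplings. By (H2), we have $a\preceq b$ for every response $a$ to the law of $(\theta,x)$ or to the law of $(\theta,x')$. Given $a,a'\in C^{t_i}(\infty)$, choose $x$ and $x'$ to justify them, as in the proof of Lemma~\ref{lem:rivals}. This proves \eqref{eq:pairs} at $k+1$.

\emph{Step 2: largest elements exist.} The sets $C^{t_i}(k)$ are compact and decreasing, so any limit point of a sequence $c_k\in C^{t_i}(k)$ lies in $C^{t_i}(\infty)$. By \eqref{eq:pairs} and closedness of $\leq$, any two elements of $C^{t_i}(\infty)$ have a $\leq$-upper bound in $C^{t_i}(\infty)$. Hence the compact sets $\{c\in C^{t_i}(\infty):c\geq a\}$, for $a\in C^{t_i}(\infty)$, have the finite intersection property. Their common point is the largest element $\bar x^{t_i}$. By antisymmetry, it follows that
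\begin{equation}\label{eq:squeeze}
\text{if }c_k\in C^{t_i}(k)\text{ and }c_k\geq\bar x^{t_i}\text{ for all $k$, then }c_k\to\bar x^{t_i}.
\end{equation}

\emph{Step 3: they form an equilibrium.} Fix $t_i$. Let $(\theta,t_{-i},x)$ be a triple licensed by $C(\infty)$ that justifies $\bar x^{t_i}$, and put $x_j':=\bar x^{t_j}$. For each $k$, the construction in Step 1 gives a random profile $y^k$ satisfying \eqref{eq:raise}, and a response $b_k$ to the law of $(\theta,y^k)$ with $\bar x^{t_i}\preceq b_k\in C^{t_i}(k+1)$. By \eqref{eq:squeeze}, $b_k\to\bar x^{t_i}$, and $y^k\to x'$ almost surely. Since $B_i$ has a closed graph, $\bar x^{t_i}$ is a response to the law of $(\theta,x')$.
\end{proof}

\begin{corollary}[Bounds and uniqueness]\label{cor:bounds}
Suppose that $\Gamma$ has hidden complements from above and from below. On every type space there are a largest and a smallest equilibrium. They are pure, and they bound the rationalizable sets. All rationalizable sets are singletons if and only if the equilibrium is unique.
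\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} in both directions, and use Lemma~\ref{lem:basic}(iii).
\end{proof}

When the witness has a top, the bounds can also be computed stage by stage.

\begin{proposition}[Bounds at every stage]\label{prop:stage}
Suppose that $\preceq$ is a witness, and that each $A_i$ contains an action $\top_i$ with $a\preceq\top_i$ for all $a\in A_i$. On every type space, each $C^{t_i}(k)$ has a largest element $\bar x^{t_i,k}$, and $\bar x^{t_i,k+1}$ is the largest response of $t_i$ to the profile $\bar x^k$.
\end{proposition}
\begin{proof}
We show by induction that some $\bar x^{t_i,k}\in C^{t_i}(k)$ satisfies $a\preceq\bar x^{t_i,k}$ for all $a\in C^{t_i}(k)$. At $k=0$, take $\top_i$. Given the claim at $k$, let $b$ be a maximal response of $t_i$ to $\bar x^k$, so that $b\in C^{t_i}(k+1)$. Any $a\in C^{t_i}(k+1)$ is justified by a triple $(\theta,t_{-i},x)$ with $x_j\preceq\bar x^{t_j,k}$ almost surely. Hence $a\preceq b$ by (H2).
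\end{proof}

By Lemma~\ref{lem:smod}, Theorems 4.4 and 4.5 of \citet{cl2026} are special cases of Theorem~\ref{thm:main}, Corollary~\ref{cor:bounds}, and Proposition~\ref{prop:stage}. Their hypothesis does not depend on $\chi$. The exact condition does, and it becomes weaker as $\chi$ rises.

\begin{proposition}[Cursedness preserves tightness]\label{prop:chi}
If $\Gamma$ is tight from above on every type space at degree $\chi$, then the same is true at every degree $\chi'\geq\chi$.
\end{proposition}
\begin{proof}
Choose $\kappa\in[0,1]$ with $1-\chi'=(1-\chi)(1-\kappa)$. If $\lambda$ is an $S$-coupling, so is $\hat\lambda:=(1-\kappa)\lambda+\kappa\lambda^{\mathrm c}$. For $m=1,2$, the $\chi'$-cursed responses to $\lambda^m$ are the $\chi$-cursed responses to $\hat\lambda^m$. Hence $\Phi(S)$ and, by induction, every $J(k)$ are weakly smaller at $\chi'$ than at $\chi$. So a witness at $\chi$ is a witness at $\chi'$, and Theorem~\ref{thm:main} applies.
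\end{proof}

In particular, a game that is tight on every type space for classical players is tight on every type space for cursed players of any degree.

\subsection{Finite games}\label{sec:finite}

For finite $\Gamma$, we can state (H2) directly in terms of payoffs. A \textbf{plan} is a map $x:\Theta\to A_{-i}$. Write $x\preceq y$ if $x_j(\theta)\preceq y_j(\theta)$ for all $j\neq i$ and all $\theta$. For $q\in\Delta(\Theta)$, let
\[
U_i(a,x;q):=\sum_\theta q(\theta)\Big[(1-\chi)\,u_i(a,x(\theta),\theta)+\chi\sum_{\theta'}q(\theta')\,u_i(a,x(\theta),\theta')\Big].
\]
Extend $u_i$ and $U_i$ linearly to lotteries over $A_i$.

\begin{definition}[Exchange]
Lotteries $\alpha,\beta\in\Delta(A_i)$ are an \textbf{exchange} for $(a,b)$ at $q$ if
\begin{equation}\label{eq:exchange}
U_i(a,x;q)+U_i(b,y;q)\;\leq\;U_i(\alpha,x;q)+U_i(\beta,y;q)\qquad\text{for all plans }x\preceq y,
\end{equation}
and either $\beta$ gives positive probability to some action $c>b$, or all these inequalities are strict. A \textbf{state-wise exchange} is defined in the same way, with \eqref{eq:exchange} replaced by
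\[
u_i(a,x,\theta)+u_i(b,y,\theta)\;\leq\;u_i(\alpha,x,\theta)+u_i(\beta,y,\theta)\qquad\text{for all $\theta$ and all profiles }x\preceq y.
\]
\end{definition}

With supermodular payoffs, $(a\wedge b,a\vee b)$ is an exchange whenever $a\not\leq b$.

\begin{lemma}[Duality]\label{lem:dual}
Let $\Gamma$ be finite and let the relations $\preceq_j$ be nonempty. Then $(a,b)\notin\Phi_i(\preceq)$ if and only if $(a,b)$ has an exchange at every $q$. At $\chi=0$, this holds if and only if $(a,b)$ has a state-wise exchange.
\end{lemma}
\begin{proof}
Fix $q$, and let $K$ be the finite set of pairs of plans $x\preceq y$. Draw $(x,y)$ from $w\in\Delta(K)$, draw $\theta$ independently from $q$, and record $(\theta,x(\theta),y(\theta))$. This yields a $\preceq$-coupling with state marginal $q$. Every such coupling arises in this way, by taking $w$ to be the product of its conditionals. For $c\in A_i$, define vectors in $\mathbb R^K$ by
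\[
f_c(x,y):=U_i(c,x;q)-U_i(a,x;q),\qquad g_c(x,y):=U_i(c,y;q)-U_i(b,y;q).
\]
Some coupling with marginal $q$ puts $(a,b)$ in $\Phi_i(\preceq)$ exactly when this system has a solution:
\[
w\geq0,\qquad w\cdot\mathbf 1>0,\qquad w\cdot f_c\leq0\ \text{ and }\ w\cdot g_c\leq0\ \text{ for all }c,\qquad w\cdot g_c<0\ \text{ for }c>b.
\]
Motzkin's transposition theorem says that a system $Pw<0$, $Rw\leq0$ has no solution if and only if some nonnegative combination of the rows, with positive weight on a row of $P$, is zero \citep[Section~7.8]{schrijver1986}. So our system has no solution if and only if there are nonnegative numbers $\alpha_c,\beta_c,\gamma$ with
\[
\sum_c\alpha_cf_c+\sum_c\beta_cg_c\geq\gamma\mathbf 1\qquad\text{and}\qquad\gamma+\sum_{c>b}\beta_c>0.
\]
Scale these numbers so that $\sum_c\alpha_c\leq1$ and $\sum_c\beta_c\leq1$. Since $f_a=g_b=0$, we may increase $\alpha_a$ and $\beta_b$ until both sums equal one. Thus such numbers exist exactly when there is an exchange at $q$.

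At $\chi=0$, payoffs are linear in the whole coupling. Repeat the argument without fixing $q$, taking $K$ to be the set of triples $(\theta,x,y)$ with profiles $x\preceq y$.
\end{proof}

\begin{theorem}[Finite characterization]\label{thm:finite}
For every finite $\Gamma$ and every $\chi\in[0,1]$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ is tight from above on every type space;
\item[(ii)] $\Gamma$ is tight from above on every type space with $|T_i|\leq2|A_i|^2$ for all $i$;
\item[(iii)] there are relations $\preceq_i$ contained in $\leq$ such that any two rivals have a common $\preceq_i$-upper bound, and every pair $a\not\preceq_ib$ has an exchange at every $q$.
\end{enumerate}
At $\chi=0$, the exchanges in (iii) can be taken to be state-wise, and (i) can be decided in time polynomial in the size of a rational payoff table.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} and Lemma~\ref{lem:dual} give (i) $\Leftrightarrow$ (iii) and the state-wise form. Clearly (i) implies (ii).

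Assume (ii). Start from $T^\circ$, which has at most $|A_i|^2$ types for player $i$. As long as adding some type would enlarge the revealed relation, add such a type. The relation $\rho_i$ starts nonempty, so player $i$ gains at most $|A_i|^2-1$ types. Every space in this process therefore satisfies the bound in (ii), even after one further type is added. So all these spaces are tight from above, and the process is well defined. Let $T$ be the final space. Then $\rho(T)$ satisfies (H1) because $T$ contains $T^\circ$. It satisfies (H2) by Lemma~\ref{lem:test}, because no test type enlarges it. Theorem~\ref{thm:main} gives (i).

Now let $\chi=0$, and consider the following algorithm.
\begin{enumerate}
\item[(1)] Compute $J$. For each pair of rivals, compute a justifying $J$-coupling of polynomial bit length. This defines $T^\circ$.
\item[(2)] Compute the rationalizable sets on $T^\circ$. Reject if one has no largest element.
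\item[(3)] Start from $S=\rho(T^\circ)$, and replace $S$ by $S\cup\Phi(S)$ until it is stable. Accept if the result is contained in $\leq$, and otherwise reject.
\end{enumerate}
Each of the three iterations is monotone on a set of polynomial size. Each membership test is a system of weak and strict linear inequalities of polynomial size. So the running time is polynomial. If the algorithm accepts, then $S$ is a witness. Conversely, if (i) holds, the previous paragraph gives a witness that contains $\rho(T^\circ)$. Since $\Phi$ is increasing, that witness contains $S$ throughout, and the algorithm accepts.
\end{proof}

Even at $\chi=0$ and with $\preceq$ equal to $\leq$, the condition covers games whose interim payoffs violate single crossing.

\begin{example}[Two projects]
There are two players, $\Theta=\{1,2\}$, and the actions are $0<1<2$. Action $0$ pays nothing. Project $k\in\{1,2\}$ costs $4$ and succeeds only in state $k$. A success yields $7$ if the opponent has chosen a project, and $5$ otherwise. Suppose that the states are equally likely and the opponent observes the state. If he always plays $0$, the projects tie. If he raises his action in state $k$ only, project $k$ becomes strictly better than the other. So single crossing fails however the projects are ranked.

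Nonetheless, for $a\in\{1,2\}$ the pair $(a,0)$ has the state-wise exchange $(0,a)$. The pair $(2,1)$ has the state-wise exchange $(0,0)$, because in any state the two projects together earn at most $7-8<0$. So the game is tight from above on every type space at $\chi=0$, and hence at every $\chi$.
\end{example}

\section{A comparison to common priors}\label{sec:cp}

Hidden complements are sufficient for tightness with or without a common prior. Our proof of necessity, however, uses types to which the opponents assign probability zero. In this section we ask what survives when only finite common-prior type spaces are admitted.

One form of necessity survives. If the opponents may have any supermodular payoffs, then (H2) with the full order is exactly what is needed of the remaining player.

\begin{proposition}[Maximal domain]\label{prop:domain}
Let $\Theta$ be finite, let the action sets be finite lattices, and fix $u_i$ and $\chi$. The following are equivalent:
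\begin{enumerate}
\item[(i)] player $i$ satisfies (H2) with $\preceq$ equal to $\leq$;
\item[(ii)] for every finite set $\Theta'$ and all supermodular opponent payoffs on the state space $\Theta\times\Theta'$, the game is tight from above on every finite common-prior type space.
\end{enumerate}
\end{proposition}
\begin{proof}
Player $i$'s responses do not depend on the coordinate in $\Theta'$, so (i) implies (ii) by Lemma~\ref{lem:smod} and Theorem~\ref{thm:main}. Conversely, let $\lambda$ be a $\leq$-coupling. Draw the enlarged state $(\theta,x,y)$ from $\lambda$. Player $i$ observes nothing. Each opponent $j$ observes $(x_j,y_j)$ and has the payoff $\mathbf 1\{a_j\geq x_j\}+\mathbf 1\{a_j\leq y_j\}$, which is supermodular. His rationalizable set is the order interval $[x_j,y_j]$. So player $i$'s rationalizable set contains $B_i(\lambda^1)\cup B_i(\lambda^2)$, and by (ii) its largest element lies in $B_i(\lambda^2)$. This gives (H2).
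\end{proof}

For a fixed game, by contrast, both the polynomial test and the bound on the number of types in Theorem~\ref{thm:finite} break down.

\begin{theorem}[Common priors are hard]\label{thm:hard}
Fix any $\chi\in[0,1]$, and consider finite five-player payoff structures with rational payoffs and linearly ordered actions.
\begin{enumerate}
\item[(i)] It is EXPTIME-hard to decide whether $\Gamma$ is tight on every finite common-prior type space. In particular, no polynomial-time algorithm decides this.
\item[(ii)] For each $n$, some structure of size polynomial in $n$ fails to be tight on a finite common-prior type space, but is tight on every such space with fewer than $2^n$ types per player.
\end{enumerate}
Both statements also hold for tightness from above.
\end{theorem}

Appendix~\ref{app:hard} gives the proof. Under a common prior, if one type considers another possible, then the second considers the first possible. An opponent's certainty about a player therefore constrains that player's own type. In this way, one rationalizable action can force many others to be rationalizable for the same type, and pairs of actions no longer suffice. Types can then be made to encode the configurations of a computation.

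\section{Speculative betting}\label{sec:bet}

We return to the example of the introduction. In a \textbf{betting game}, $\Theta$ is finite, $A_i=\{0,1\}$, and
\[
u_i(a,\theta)=a_i\Big(v_i(\theta)\prod_{j\neq i}a_j-c_i\Big).
\]
Each player pays a fee $c_i>0$ to enter, and the deal goes through if everyone enters. We assume that each player can gain and can lose: $H_i:=\max_\theta v_i(\theta)>c_i$ and $L_i:=-\min_\theta v_i(\theta)>0$. The values need not sum to zero, so the class includes trade at a fixed price under adverse selection. Since $v_i$ changes sign, no betting game is supermodular.

\begin{proposition}[The betting threshold]\label{prop:bet}
A betting game is tight on every type space if and only if
\[
\chi\;\geq\;\max_i\frac{L_i}{L_i+c_i}.
\]
\end{proposition}
\begin{proof}
Staying out is always an equilibrium, so the game is tight from below. Fix a player $i$ and drop her subscript. For $q\in\Delta(\Theta)$, let $m:=\mathbb E_q[v]$ and $w(\theta):=(1-\chi)v(\theta)+\chi m$. Then
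\[
U(1,x;q)=\sum_\theta q(\theta)\,w(\theta)\prod_{j\neq i}x_j(\theta)-c,\qquad U(0,x;q)=0.
\]
Her threshold condition is $\chi c\geq(1-\chi)L$.

\emph{Sufficiency.} Take $\preceq$ equal to $\leq$. Only the pair $(1,0)$ needs an exchange. If $\chi m\geq(1-\chi)L$, then $w\geq0$ and $(0,1)$ is an exchange. Otherwise $m<c$, and $w(\theta)\leq(1-\chi)(v(\theta)+L)$, where the right side is nonnegative. Hence, for every plan $x$,
\[
U(1,x;q)\leq(1-\chi)(m+L)-c\leq\frac{c\,(m+L)}{c+L}-c<0.
\]
So $(0,0)$ is an exchange. Theorem~\ref{thm:finite} applies.

\emph{Necessity.} Suppose that $\chi c<(1-\chi)L$ for player $i$. Give each player an optimistic type, who is certain of her own best state and certain that the others are optimistic. Both actions are rationalizable for these types. Add a type of player $i$ who is certain that the others are optimistic. Let her assign probability $(H-m)/(H+L)$ to her worst state and the rest to her best state, so that her mean value is $m$. If the others enter only in her best state, she values entry at
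\[
m-c+\frac{H-m}{H+L}\big((1-\chi)L-\chi m\big).
\]
This is positive at $m=c$, so it is positive for some $m<c$. For that $m$, entry is rationalizable for every type. But against entry by everyone, the added type values entry at $m-c<0$.
\end{proof}

The threshold does not depend on the size of the possible gains. In the example of the introduction it is $\frac34$. In the strict-dominance design of \citet{sovik2009}, as described by \citet{cl2026}, the outside option acts as a fee of $1$ and the worst losses are $28$ and $32$. The threshold for those payoffs is $\frac{32}{33}$.

\section{Conclusion}

Supermodularity is usually presented as one convenient reason for equilibrium and rationalizability to share their bounds. Theorem~\ref{thm:main} shows that some form of complementarity is the only possible reason, if the extremal rationalizable strategies are to be equilibria on every type space. The complementarity may involve only some comparisons between actions, and it may be present only because the players are cursed.

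Three limitations remain. The characterization concerns the limit of the deletion process; for bounds at every stage, Proposition~\ref{prop:stage} gives only a sufficient condition. The polynomial-time test is for $\chi=0$, since at positive degrees the inequalities are linear only once $q$ is fixed. Finally, for common priors we have proved a lower bound on complexity, but no upper bound.

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}
\begin{proof}
For $\pi\in\Delta(\Theta\times\mathcal K_{-i})$, consider the distributions of triples $(\theta,Y,x)$ in which $(\theta,Y)$ has law $\pi$ and $x_j\in Y_j$ almost surely for all $j\neq i$. Let $F_i(\pi)$ be the set of responses to the resulting laws of $(\theta,x)$. It is nonempty by (S1). The triples with $x_j\in Y_j$ form a compact set, and $B_i$ has a closed graph. So $F_i$ has a closed graph, and by (S1) it is a Borel map into $\mathcal K_i$.

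For a family $X$, let $\pi^{t_i}_X$ be the law of $(\theta,(X^{t_j})_{j\neq i})$ under $p_i(\cdot\mid t_i)$. This is measurable in $t_i$. The responses to conjectures that $X$ licenses for $t_i$ are exactly the elements of $F_i(\pi^{t_i}_X)$. For one inclusion, replace each type by its set. For the other, draw $x$ from its conditional distribution given $(\theta,Y)$, evaluated at $Y=(X^{t_j})_{j\neq i}$.

It follows by induction that each $C(k)$ is a family. Smaller families license fewer conjectures, so the sequence decreases. Decreasing nonempty compact sets converge to their intersection in the Hausdorff metric. Hence $C(\infty)$ is a family, which proves (i), and $\pi^{t_i}_{C(k)}\to\pi^{t_i}_{C(\infty)}$ weakly. If $a\in C^{t_i}(\infty)$, then $a\in F_i(\pi^{t_i}_{C(k)})$ for all $k$, and the closed graph gives $a\in F_i(\pi^{t_i}_{C(\infty)})$. Conversely, a conjecture licensed by $C(\infty)$ is licensed by every $C(k)$. This proves (ii).

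For (iii), if the equilibrium or the family lies within $C(k)$, then its justifying conjectures are licensed by $C(k)$. So it lies within $C(k+1)$, and induction completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}
\begin{proof}
\emph{A hard problem.} Let $\varphi$ be a formula in conjunctive normal form with $V$ variables. The variables include three $n$-bit \emph{registers} $s^1,s^2,s^3$ and three \emph{flags} $f^1,f^2,f^3$. Call a nonempty set $W$ of satisfying assignments \emph{closed} if, for every $w\in W$ and $r\in\{1,2,3\}$, some $w'\in W$ agrees with $w$ on register $s^r$ and makes $f^r$ true. We first show that deciding whether a closed set exists is EXPTIME-hard.

Suppose that a circuit defines when a pair of $n$-bit strings \emph{continues} a string. Call a nonempty set $D$ of strings \emph{viable} if each of its elements has a continuation in $D\times D$. Using auxiliary variables for the gates, write a formula $\varphi$ of polynomial size which says that exactly one flag $f^r$ is true, and that the other two registers, in order, continue $s^r$. If $D$ is viable, the satisfying assignments with all three registers in $D$ form a closed set. If $W$ is closed, every string that occurs in a register also occurs in a flagged register. So these strings form a viable set $D$, and $|W|\geq|D|$.

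Every language in EXPTIME is decided by an alternating Turing machine in polynomial space \citep{cks1981}. Given an input, encode the machine's configurations as strings that include a step counter. Treat invalid strings, and strings whose counter is exhausted, as rejecting. Every string is then accepting, rejecting, existential, or universal. Strings of the last two kinds have two successors, and every path of successors terminates. Let $s_0$ be the initial configuration. Continue a universal string by its two successors, an existential string by either successor taken twice, and an accepting string by $(s_0,s_0)$. Rejecting strings have no continuation.

If the machine accepts from $s_0$, then the strings from which it accepts form a viable set. Conversely, let $D$ be viable. By backward induction on the counter, the machine accepts from every string in $D$. Following continuations within $D$ leads to an accepting string, and then to $s_0$. So a closed set exists if and only if the input is accepted.

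If we instead continue $s$ by $(s+1,s+1)$ modulo $2^n$, the only viable set is the set of all strings. For that formula a closed set exists, and each one has at least $2^n$ elements.

\emph{The game.} Add to $\varphi$ the clause $z\vee\neg z$ for every variable $z$. The states are the $2V$ literals, and the players are $0,1,2,3,4$. Each player has a safe action $o$ that pays $0$. Order each action set linearly, with $o$ at the bottom.

We make a list of \emph{tests}, indexed cyclically by $k\in\mathbb Z/M\mathbb Z$, where $M\geq2$ is their number. There is one test for each clause. There is also one test $(r,z)$ for each $r\in\{1,2,3\}$ and each variable $z$ that belongs to $s^r$ or equals $f^r$. Put $Y_z:=\{z,\neg z\}$ for a register variable and $Y_z:=\{z\}$ for a flag. The remaining actions and their payoffs are as follows.
\begin{itemize}
\item Player $0$ has a set $Z_k$ of actions for each test $k$, and these sets are disjoint. An action in $Z_k$ pays $g-V\cdot\mathbf 1\{a_4\neq k\}$. For a clause, $Z_k$ has one action for each literal $\ell$ in the clause, with
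\[
g=V\big(\mathbf 1\{\theta=\ell\}-\mathbf 1\{\theta=\neg\ell\}\big)-1.
\]
For a test $(r,z)$, $Z_k$ has a single action, with $g=-\mathbf 1\{a_r\notin Y_z\}$. Write $[\ell]$ for the action of the literal $\ell$ in the added clause that contains it.
\item Player $r\in\{1,2,3\}$ has an action $\ell$ for each literal of register $s^r$, paying $-\mathbf 1\{a_0\neq[\ell]\}$. He also has an action $f^r$, paying $\mathbf 1\{a_0=[f^r]\}-2^{-V}$.
\item Player $4$ has an action $k$ for each test, paying $-\mathbf 1\{a_0\notin Z_{k+1}\}$.
\end{itemize}
The payoff table has polynomial size. Every payoff is the sum of a function of $(a_i,\theta)$ and a function of the action profile, so responses do not depend on $\chi$. The all-$o$ profile is always an equilibrium, so the game is always tight from below.

\emph{A failure of tightness yields a closed set.} Fix a finite common-prior type space. Say that two types are \emph{linked} if they have positive joint probability. Say that a type of player $0$ is \emph{active} if it has a rationalizable action other than $o$. If no type is active, then $o$ is the only rationalizable action for every player, and the game is tight. So suppose that some type $t$ is active.

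Let an action in $Z_k$ be rationalizable for $t$. It must earn at least $0$ against its justifying conjecture. Since $g\leq V-1$, that conjecture has $\mathbb E[g]\geq0$ and gives $a_4=k$ positive probability. Hence $k$ is rationalizable for some type of player $4$ linked to $t$. That type must be certain that $a_0\in Z_{k+1}$, and it assigns positive probability to $t$. So some action in $Z_{k+1}$ is rationalizable for $t$. Going around the cycle, $t$ has a rationalizable action in every $Z_k$.

Declare a literal $\ell$ true in $w(t)$ if $t$ considers the state $\ell$ strictly more likely than $\neg\ell$. A clause action for $\ell$ is rationalizable only if $\ell$ is true in $w(t)$. By the added clauses, $w(t)$ is a complete assignment, and by the other clauses it satisfies $\varphi$.

Fix $r$, and a type $t_r$ of player $r$ linked to $t$. The action for test $(r,z)$ requires $t$ to be certain that $a_r\in Y_z$. So $t_r$ has a rationalizable action in each such $Y_z$. Since $f^r$ is rationalizable for $t_r$, the action $[f^r]$ is rationalizable for some type $t'$ linked to $t_r$. Thus $t'$ is active, and $f^r$ is true in $w(t')$. For each variable $z$ of $s^r$, some $\ell\in\{z,\neg z\}$ is rationalizable for $t_r$. Then $[\ell]$ is rationalizable for every type of player $0$ linked to $t_r$, including $t$ and $t'$. So $w(t)$ and $w(t')$ agree on $s^r$. We conclude that $\{w(t):t\text{ is active}\}$ is a closed set with at most $|T_0|$ elements.

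\emph{A closed set yields a failure of tightness.} Let $W$ be closed. Draw $w$ uniformly from $W$, and draw $\theta$ uniformly from the $V$ literals true in $w$. Player $0$ observes $w$, player $r\in\{1,2,3\}$ observes the register $s^r$ of $w$, and player $4$ observes nothing. Define a family $X$ as follows. Type $w$ of player $0$ gets the actions for all tests $(r,z)$, and all clause actions whose literal is true in $w$. A type of player $r$ gets $f^r$ and the true literals of his register. Player $4$ gets every action $k$.

We check that each of these actions is a response to a conjecture licensed by $X$. Consider first any of them other than $f^r$. It earns $0$ against a licensed conjecture that places the relevant opponents on the actions it requires, and no action earns more than $0$ against that conjecture. For player $0$ this uses that a clause action has $\mathbb E[g]=0$ if its literal is true and $\mathbb E[g]=-2$ if not. For player $4$ it uses that every $w\in W$ satisfies every clause. For $f^r$, conjecture that player $0$ plays $[f^r]$ whenever the flag is true. Since $W$ is closed, this has conditional probability at least $1/|W|\geq2^{-V}$. So $f^r$ earns at least $0$, and every other action earns at most $0$.

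By Lemma~\ref{lem:basic}(iii), player $4$'s largest rationalizable action is some $k\neq o$. In a pure equilibrium with $a_4=k$, player $0$ must choose from $Z_{k+1}$. But those actions pay at most $-1$ when $a_4=k$. So the game is not tight from above.

Thus the game is tight on every finite common-prior type space if and only if no closed set exists. Since EXPTIME is closed under complement and strictly contains P, this proves (i). The formula that counts modulo $2^n$ proves (ii).
\end{proof}

\end{document}
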